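\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\HH{\mathcal{H}}
\newcommand\A{\mathcal{A}}
\newcommand\B{\mathcal{B}}
\newcommand\C{\mathcal{C}}
\newcommand\K{\mathcal{K}}
\newcommand\Conv{\mathscr{C}_{\mathcal{H}}}
\newcommand\ar{\mathbb{R}}
\newcommand\en{\mathbb{N}}
\newcommand\eps{\varepsilon}
\newcommand\half{\left[0,\infty\right[}
\newcommand\BRP{\mathit{BR}^{\Phi}_{\mathrm{loc}}}
\newcommand\nm[1]{\Vert #1\Vert}
\newcommand\sca[2]{\langle #1,#2\rangle}
\newcommand\de{\,\mathrm{d}}
\newcommand\D{\mathrm{D}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\V}{V}
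\DeclareMathOperator{\ret}{R}
\DeclareMathOperator{\cont}{Cont}

\begin{document}

\title[Sweeping processes with unbounded retraction]{Products of projections and applications to sweeping processes with unbounded retraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a convex sweeping process in a Hilbert space is well posed whenever the moving set has locally bounded $p$-retraction for some $p<2$. The sets may be unbounded, may have empty interior, and need not be left or right continuous in time. The case $p=1$ is the known theory of bounded retraction, and the result fails for $p=2$ already in the plane. In infinite dimension we find the exact threshold: a concave modulus $\varphi$ for the excess guarantees the existence of solutions if and only if $\int_0^1\varphi(h)h^{-3/2}\de h<\infty$. The proof rests on a distance between nonexpansive maps whose square is subadditive under composition.
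\end{abstract}

\maketitle

\section{Introduction}

The \emph{sweeping process} of J.J. Moreau, which originates in plasticity and unilateral mechanics, describes a point that has to stay in a moving convex set and moves only when it is pushed. Given nonempty closed convex subsets $\C(t)$ of a real Hilbert space $\HH$, its classical form is
\begin{equation}\label{classical}
  y(t)\in\C(t),\qquad -y'(t)\in N_{\C(t)}(y(t)),\qquad y(0)=\Proj_{\C(0)}(y_0),
\end{equation}
where $N$ is the normal cone and $\Proj$ is the projection. Moreau \cite{Mor77} solved it by the catching-up algorithm, which projects successively on $\C(t_1),\C(t_2),\dots$. His assumption is that $\C$ has bounded \emph{retraction}: the sums $\sum_j e(\C(t_{j-1}),\C(t_j))$ are bounded, where $e(\A,\B)=\sup_{x\in\A}d(x,\B)$ is the excess. Recupero \cite[Theorem 3.1]{Rec20} gave a formulation, with an existence and uniqueness theorem, for every $\C$ of locally bounded retraction, with no one-sided continuity. There $y$ has locally bounded variation, the inclusion is imposed on a density of the measure $\D y$, and at the jumps
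\begin{equation}\label{jumps-intro}
  y(t)=\Proj_{\C(t)}(y(t-)),\qquad y(t+)=\Proj_{\C(t+)}(y(t)).
\end{equation}

The theory of bounded retraction has been localized to balls in \cite{Thi16} and extended to prox-regular sets in \cite{Rec25}; see \cite{GarVil26} for integral formulations. When the retraction is unbounded, the known results for general moving sets compensate with an interior ball or an interior cone, which forces the solution to have bounded variation anyway. This line starts with \cite{Cas83,KraPok89,Mon93}, continues with \cite{ColMon03,KreMonRec20}, and includes the theorem of Recupero and Stra on excess-continuous sets \cite{RecStr25} as well as the rough and stochastic perturbations of \cite{CasMarRay17,GarKazVil26}. Other results concern special classes of sets, such as polyhedra with a fixed finite set of normals \cite{Vla13}.

Our aim is to show that bounded retraction can be weakened considerably with no geometric assumption at all, and to determine how far. We assume that the sums $\sum_j\Phi(e(\C(t_{j-1}),\C(t_j)))$ are locally bounded, where $\Phi$ is the inverse of a concave function $\varphi$. We prove existence, uniqueness, continuous dependence, and convergence of the catching-up algorithm provided that
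\begin{equation}\label{dini}
  \int_0^1\frac{\varphi(h)}{h^{3/2}}\de h<\infty .
\end{equation}
This covers $\Phi(r)=r^p$ for $1\le p<2$, hence every convex set whose motion is H\"older continuous of exponent larger than $1/2$. For $p=1$ we recover the solution of \cite{Rec20}. Conversely, if \eqref{dini} fails and $\dim\HH=\infty$, there is a translating cone for which no solution exists. The exponent $p=2$ fails already for segments in $\ar^2$, and for every $p>1$ uniqueness fails if convex sets are replaced by prox-regular ones.

The example $\C(t)=\{u(t)\}$ shows that $\D y$ need no longer be a measure. We therefore keep \eqref{jumps-intro} and replace the inclusion by an inequality for the increments of $\nm{y-z}^2$, which is equivalent to it when $y$ has bounded variation. To construct the solution we measure the distance between two maps $F,G$ by the least $\delta$ such that $\nm{F(x)-G(z)}^2\le\nm{x-z}^2+\delta^2$ for all $x,z$. On a convex domain $\delta$ satisfies the triangle inequality, while under composition it is $\delta^2$ that is subadditive. Thus halving a time interval costs a factor $\sqrt2$ instead of $2$, and this leads to \eqref{dini}.

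Several ingredients have precedents. That the errors of the catching-up algorithm accumulate in squares comes from Moreau's inequality for projections \cite{Mor77}, and is apparent in the dyadic proof of the Lipschitz case in \cite[Section 5]{Rec20}, which was our starting point. The bisection argument is modelled on Young integration and the sewing lemma \cite{You36,FeyPraMok08}. Our notion of solution combines the inequalities used for weak solutions of monotone equations \cite{BenBre72} with Davie's idea of prescribing increments up to a small remainder \cite{Dav08}. Condition \eqref{dini} is the one governing the sample continuity of square integrable processes \cite{HahKla77}, and our first counterexample transplants the classical construction by translates of an unbounded function. Finally, Savar\'e \cite{Sav96} treated parabolic variational inequalities with a fixed constraint and forcing terms in the Besov space $B^{-1/2}_{2,1}$. A translation $\C(t)=u(t)+\K$ amounts to a fixed constraint with forcing $-u'$, so for continuous translations his work anticipates the critical smoothness found here. No such change of variables is available for sets of varying shape.

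Section 2 collects the notation and Section 3 contains the statements. In Section 4 we prove uniqueness and compare our formulation with the one by differential measures. Section 5 is devoted to products of projections, which are applied in Section 6 to existence and continuous dependence. The counterexamples are in Section 7.

\section{Preliminaries}

\subsection{Convex sets in Hilbert spaces}

We denote by $\Conv$ the family of nonempty closed convex subsets of the real Hilbert space $\HH$, and by $d_H(\A,\B):=\max\{e(\A,\B),e(\B,\A)\}$ the Hausdorff distance. For $\K\in\Conv$ and $x\in\K$ the normal cone is $N_\K(x):=\{u:\sca{u}{w-x}\le0\ \forall w\in\K\}$. The map $\Proj_\K$ is nonexpansive and $x-\Proj_\K(x)\in N_\K(\Proj_\K(x))$ for all $x\in\HH$. Taking $w=\Proj_\K(z)$ in the definition of the normal cone gives
\begin{equation}\label{normal}
  \sca{u}{z-x}\le\nm{u}\,d(z,\K)\qquad\forall x\in\K,\ u\in N_\K(x),\ z\in\HH .
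\end{equation}
Expanding $\nm{x-z}^2$ around $\Proj_\K(x)$ and using \eqref{normal}, we get for all $x,z\in\HH$
\begin{equation}\label{oneproj}
  \nm{\Proj_\K(x)-z}^2-\nm{x-z}^2\le 2d(x,\K)d(z,\K)-d(x,\K)^2\le d(z,\K)^2 .
\end{equation}
Similarly, for $a=\Proj_\A(x)$ and $b=\Proj_\B(z)$ we have Moreau's inequality
\begin{align}
  \nm{a-b}^2-\nm{x-z}^2&\le2\sca{x-a}{b-a}+2\sca{z-b}{a-b}\notag\\
  &\le2\big(d(x,\A)+d(z,\B)\big)d_H(\A,\B).\label{twoproj}
\end{align}

\subsection{Subdivisions and differential measures}

A \emph{subdivision} of $[0,T]$ is a set $P=\{0=t_0<\dots<t_m=T\}$. Subdivisions are directed by inclusion, and limits in $P$ refer to this order. For a nondecreasing function $\lambda$ we set
\[
  |P|_\lambda:=\max_j\big(\lambda(t_j-)-\lambda(t_{j-1}+)\big),
\]
which does not increase when $P$ is refined. If $L=\lambda(T)-\lambda(0)$ and $N\in\en$, then
\begin{equation}\label{goodP}
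  \text{there is $P$ with at most $N$ intervals such that } |P|_\lambda\le L/N .
\end{equation}
Indeed one can take $0$, $T$, and the points $\inf\{t\ge0:\lambda(t)\ge\lambda(0)+kL/N\}$, $0<k<N$.

A function $y:\half\to\HH$ is \emph{regulated} if it has one-sided limits everywhere. We put $y(0-):=y(0)$ and write $\cont(y)$ for its continuity set and $\V(y,J)$ for its variation on $J$. If $y$ has locally bounded variation, its differential measure is determined by $\D y([s,t])=y(t+)-y(s-)$. We use the Radon--Nikodym property of $\HH$ and two classical facts (see \cite{Mor76,MorVal87}). The first is the chain rule
\begin{equation}\label{chain}
  \D\big(\nm{y}^2\big)=\sca{y(\cdot\,+)+y(\cdot\,-)}{\D y}.
\end{equation}
The second is that, if $\D y=v\mu$ with $\mu$ a locally finite positive measure and $v\in L^1_{\rm loc}(\mu;\HH)$, then
\begin{equation}\label{diff}
  v(s)=\lim_{t\searrow s}\frac{\D y([s,t])}{\mu([s,t])}\qquad\text{for $\mu$-a.e. $s$}.
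\end{equation}

\subsection{Sets with bounded $\Phi$-retraction}

By a \emph{modulus} we mean a concave increasing bijection $\varphi:\half\to\half$. We always write $\Phi:=\varphi^{-1}$, with $\Phi(\infty):=\infty$.

\begin{Def}
The \emph{$\Phi$-retraction} of $\C:\half\to\Conv$ on an interval $J$ is
\[
  \ret_\Phi(\C,J):=\sup\Big\{\sum_{j=1}^m\Phi\big(e(\C(t_{j-1}),\C(t_j))\big):\ t_0\le\dots\le t_m\text{ in }J\Big\}.
\]
We write $\C\in\BRP$ if it is finite for every compact $J$. When $\Phi(r)=r^p$ we call it the \emph{$p$-retraction} and denote it by $\ret_p(\C,J)$. A \emph{control} for $\C$ is a nondecreasing function $\ell:\half\to\half$ with $\ell(0)=0$ and
\begin{equation}\label{control}
  e(\C(s),\C(t))\le\varphi(\ell(t)-\ell(s))\qquad\text{whenever }0\le s\le t .
\end{equation}
\end{Def}

If $\C\in\BRP$, then $t\mapsto\ret_\Phi(\C,[0,t])$ is a control. Conversely, \eqref{control} implies $\ret_\Phi(\C,[0,T])\le\ell(T)$. As in the case of bounded retraction \cite{Mor74}, we set
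\[
  \C(t\pm):=\Big\{x\in\HH:\lim_{s\to t\pm}d(x,\C(s))=0\Big\}.
\]
We call \emph{extended times} the symbols $t$ and $t+$, for $t\ge0$, ordered so that $t<t+<s$ when $t<s$.

\begin{Lem}\label{L:right}
Let $\ell$ be a control for $\C\in\BRP$. Then $\C(t+)\in\Conv$ for every $t\ge0$, and
\begin{equation}\label{projlimit}
  \lim_{s\searrow t}\Proj_{\C(s)}(x)=\Proj_{\C(t+)}(x)\qquad\forall x\in\HH .
\end{equation}
Moreover \eqref{control} holds for extended times.
\end{Lem}

\begin{proof}
The set $\C(t+)$ is closed and convex because the functions $d(\cdot,\C(s))$ are convex and $1$-Lipschitz. Fix $x$ and put $x_s:=\Proj_{\C(s)}(x)$, $d_s:=\nm{x-x_s}$ and $\eta_s:=\varphi(\ell(s)-\ell(t+))$. As $s\searrow t$ we have $\eta_s\to0$, and $d_s$ stays bounded by \eqref{control}. For $t<r<s$ we have $e(\C(r),\C(s))\le\eta_s$, hence
\begin{equation}\label{dsdr}
  d_s\le d_r+\eta_s .
\end{equation}
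Letting first $r\searrow t$ and then $s\searrow t$, we see that $d_s$ has a limit $d_+$. By \eqref{normal},
\[
  \nm{x_r-x_s}^2=d_r^2-d_s^2+2\sca{x-x_s}{x_r-x_s}\le d_r^2-d_s^2+2d_s\eta_s ,
\]
so $x_s$ converges to a point $x_+$. Clearly $x_+\in\C(t+)$ and $\nm{x-x_+}=d_+$. If $z\in\C(t+)$, then $d_s\le\nm{x-z}+d(z,\C(s))$ yields $d_+\le\nm{x-z}$. This proves \eqref{projlimit}.

For $x\in\C(t+)$, letting $r\searrow t$ in \eqref{dsdr} gives $d_s\le\eta_s$. So in \eqref{control} the first time may be an extended one. By \eqref{projlimit} we can then take right limits in the second time too.
\end{proof}

From now on $\Pi_\sigma:=\Proj_{\C(\sigma)}$ for every extended time $\sigma$. When $\varphi$ satisfies \eqref{dini} we define the nondecreasing functions
\[
  \psi(h):=\sum_{n=0}^\infty2^{n/2}\varphi(2^{-n}h),\qquad\theta(h):=\int_0^{2h}\frac{\varphi(r)}{r^{3/2}}\de r .
\]
Summing the inequality $\varphi(a)a^{-1/2}\le2\int_a^{2a}\varphi(r)r^{-3/2}\de r$ over $a=2^{-n}h$ gives the first of the relations
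\begin{equation}\label{psi}
  \psi(h)^2\le4h\,\theta(h)^2,\qquad\lim_{h\searrow0}\theta(h)=0,\qquad\psi(h)=\varphi(h)+\sqrt2\,\psi(h/2),
\end{equation}
and the other two are immediate.

\section{Main results}

We begin with the formulation of the problem. Its conditions involve neither $\varphi$ nor a control.

\begin{Def}\label{D:sol}
Let $\C\in\BRP$ and $y_0\in\HH$. A regulated function $y:\half\to\HH$ is a \emph{solution of the sweeping process} with data $(\C,y_0)$ if
\begin{alignat}{2}
  &y(t)\in\C(t)&\qquad&\forall t\ge0,\label{S1}\\
  &y(t)=\Proj_{\C(t)}(y(t-)),\quad y(t+)=\Proj_{\C(t+)}(y(t))&&\forall t\ge0,\label{S2}\\
  &y(0)=\Proj_{\C(0)}(y_0),\label{S3}
\end{alignat}
and if the following \emph{normality condition} holds: there is a nondecreasing $\lambda:\half\to\ar$ such that for all $T,\eps>0$ one can find $h>0$ with
\begin{equation}\label{S4}
  \nm{y(t)-z}^2\le\nm{y(s)-z}^2+\eps\big(\lambda(t)-\lambda(s)\big)\qquad\forall z\in\C(s)
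\end{equation}
whenever $0\le s<t\le T$ and $\lambda(t)-\lambda(s)\le h$.
\end{Def}

The normality condition is a form of the inclusion $-\mathrm{d}y/\mathrm{d}\lambda\in N_{\C}(y)$ that does not require the derivative to exist. It remains true if a nondecreasing function is added to $\lambda$.

The \emph{catching-up approximation} associated with a subdivision $P=\{t_j\}$ of $[0,T]$ is
\[
  y_P(0):=\Pi_0(y_0),\qquad y_P(t):=\Pi_t(y_P(t_{j-1}))\quad\text{for }t_{j-1}<t\le t_j .
\]
Here is our main theorem.

\begin{Thm}\label{T:main}
Let $\varphi$ be a modulus satisfying \eqref{dini}, let $\C\in\BRP$, and let $y_0\in\HH$. Then the sweeping process with data $(\C,y_0)$ has exactly one solution $y$, and $y_P\to y$ uniformly on $[0,T]$ for every $T>0$. For any control $\ell$ of $\C$,
\begin{align}
  &\nm{y(t)-y(s)}\le3\psi(\ell(t)-\ell(s))\qquad\text{if }0\le s\le t,\label{modulus}\\
  &\sup_{[0,T]}\nm{y-y_P}^2\le9\sum_j\psi\big(\ell(t_j-)-\ell(t_{j-1})\big)^2.\label{rate}
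\end{align}
\end{Thm}

For functions of bounded variation, Definition \ref{D:sol} is the formulation by differential measures.

\begin{Thm}\label{T:BV}
Let $\varphi$ be any modulus, let $\C\in\BRP$, and let $y$ be a function of locally bounded variation satisfying \eqref{S1} and \eqref{S2}. The normality condition holds if and only if there are a positive Borel measure $\mu$ and $v\in L^1_{\rm loc}(\mu;\HH)$ such that
\begin{equation}\label{measure}
  \D y=v\mu,\qquad-v(t)\in N_{\C(t)}(y(t))\quad\text{for $\mu$-a.e. }t\in\cont(y).
\end{equation}
\end{Thm}

If $\varphi(h)=h$, then $\psi(h)=(2+\sqrt2)h$, so the solution has locally bounded variation by \eqref{modulus} and satisfies \eqref{measure}. At the continuity points of $\C$ in the sense of \cite{Rec20}, that is where $\C(t-)\subseteq\C(t)\subseteq\C(t+)$, condition \eqref{S2} just says that $y$ is continuous. Thus in this case $y$ is the solution of \cite[Theorem 3.1]{Rec20}.

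The solution depends continuously on the data.

\begin{Thm}\label{T:stab}
Assume \eqref{dini}. For $i=1,2$ let $y_i$ be a solution driven by $\C_i\in\BRP$. Set $L:=\ret_\Phi(\C_1,[0,T])+\ret_\Phi(\C_2,[0,T])$ and suppose that $\Delta:=\sup_{t\le T}d_H(\C_1(t),\C_2(t))$ is finite. Then for every $N\in\en$
\begin{equation}\label{stab}
  \sup_{[0,T]}\nm{y_1-y_2}\le\nm{y_1(0)-y_2(0)}+\sqrt{8\Delta N\varphi(L/N)}+6\sqrt N\,\psi(L/N),
\end{equation}
and the last term tends to $0$ as $N\to\infty$.
\end{Thm}

For powers these results read as follows.

\begin{Cor}\label{C:p}
Let $1\le p<2$ and $c_p:=3/(1-2^{1/2-1/p})$. If $\C$ has locally bounded $p$-retraction, then for every $y_0\in\HH$ there is a unique solution $y$, and the following statements hold.
\begin{itemize}
\item[(i)] $\sum_j\nm{y(t_j)-y(t_{j-1})}^p\le c_p^p\ret_p(\C,[0,T])$ for every subdivision of $[0,T]$.
\item[(ii)] If $e(\C(s),\C(t))\le M(t-s)^{1/p}$ for $s\le t$, and $\tau:=\max_j(t_j-t_{j-1})$, then
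\[
  \nm{y(t)-y(s)}\le c_pM|t-s|^{1/p},\qquad\sup_{[0,T]}\nm{y-y_P}\le c_pM\sqrt T\,\tau^{1/p-1/2}.
\]
\item[(iii)] In the setting of Theorem \ref{T:stab} with $\Phi(r)=r^p$,
\[
  \sup_{[0,T]}\nm{y_1-y_2}\le\nm{y_1(0)-y_2(0)}+3c_p\big(\Delta+\sqrt L\,\Delta^{1-p/2}\big).
\]
\end{itemize}
\end{Cor}

Neither \eqref{dini} nor the restriction $p<2$ can be weakened.

\begin{Thm}\label{T:sharp}
\begin{itemize}
\item[(i)] Let $\dim\HH=\infty$ and let $\varphi$ be a modulus violating \eqref{dini}. There are a closed convex cone $\K$ and a curve $u$ with $\nm{u(t)-u(s)}\le\varphi(|t-s|)$ such that the sweeping process driven by $\C(t)=u(t)+\K$ has no solution, whatever $y_0$ is. Moreover $\nm{y_P(T)}\to\infty$ as $\max_j(t_j-t_{j-1})\to0$, for every $T>0$.
\item[(ii)] There is a moving compact segment $\C(t)\subseteq\ar^2$, H\"older continuous of exponent $1/2$ for $d_H$, such that the sweeping process with data $(\C,0)$ has no solution.
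\end{itemize}
\end{Thm}

For instance, in infinite dimension a modulus equal to $\sqrt h\,(\log(1/h))^{-a}$ near $0$ guarantees existence exactly when $a>1$. In a finite dimension larger than one our results identify the critical exponent, but we do not know the exact condition on $\varphi$.

\section{Uniqueness and differential measure formulation}

Condition \eqref{dini} is not needed in this section.

\begin{Prop}\label{P:unique}
If $\C\in\BRP$ and $y$ is a solution with data $(\C,y_0)$, then $y_P\to y$ uniformly on $[0,T]$ for every $T>0$. In particular there is at most one solution.
\end{Prop}

\begin{proof}
Fix $T,\eps>0$ and take $\lambda$ and $h$ as in Definition \ref{D:sol}. By \eqref{goodP} there is a subdivision $P_0$ with $|P_0|_\lambda\le h$; let $n$ be its number of points. By \eqref{S2} and \eqref{projlimit}, for each $s\in P_0\setminus\{T\}$ there is $s'\in\left]s,T\right]$ such that
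\[
  \nm{y(t)-\Pi_t(y(s))}\le\eps/n\qquad\text{for }s<t\le s'.
\]
Let $P=\{t_j\}$ be any subdivision containing $P_0$ and all the points $s'$. Put $E:=\nm{y-y_P}$, so that $E(0)=0$, and let $s=t_{j-1}<t\le t_j$. If $s\in P_0$, then $t\le s'$, and since $\Pi_t$ is nonexpansive
\begin{equation}\label{step1}
  E(t)\le E(s)+\eps/n .
\end{equation}
If $s\notin P_0$, then $\left[s,t\right[$ lies in the interior of an interval of $P_0$, so that $\lambda(r)-\lambda(s)\le h$ for $s<r<t$. We apply \eqref{S4} on $[s,r]$ with $z=y_P(s)\in\C(s)$ and let $r\nearrow t$. As $y(t)=\Pi_t(y(t-))$ and $y_P(t)=\Pi_t(z)$, we obtain
\begin{equation}\label{step2}
  E(t)^2\le\nm{y(t-)-z}^2\le E(s)^2+\eps(\lambda(t)-\lambda(s)).
\end{equation}
There are at most $n$ steps of type \eqref{step1}. By induction on $j$, using the inequality $(\sqrt a+b)^2+c\le(\sqrt{a+c}+b)^2$ for $a,b,c\ge0$, we conclude that $E\le\sqrt{\eps(\lambda(T)-\lambda(0))}+\eps$ on $[0,T]$.
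\end{proof}

\begin{proof}[Proof of Theorem \ref{T:BV}]
Set $W(t):=\V(y,[0,t])$. Assume the normality condition, and replace $\lambda(t)$ by $\lambda(t)+W(t)+t$. Then $\D y$ is absolutely continuous with respect to $\mu:=\D\lambda$, say $\D y=v\mu$, and $\cont(\lambda)\subseteq\cont(y)$. Let $s\in\cont(\lambda)$ be a point where \eqref{diff} holds, and let $z\in\C(s)$ and $\eps>0$. For $t>s$ close to $s$, \eqref{S4} implies
\[
  2\sca{y(t)-y(s)}{y(s)-z}\le\eps(\lambda(t)-\lambda(s)).
\]
Dividing by $\lambda(t)-\lambda(s)$ and letting $t\searrow s$ within $\cont(\lambda)$, we get $2\sca{v(s)}{y(s)-z}\le\eps$. Hence $-v(s)\in N_{\C(s)}(y(s))$. If instead $s\in\cont(y)\setminus\cont(\lambda)$, then $\mu(\{s\})>0$ and $\D y(\{s\})=0$, so $v(s)=0$. This proves \eqref{measure}.

Conversely, assume \eqref{measure}, and let $s<t$ and $z\in\C(s)$. With $g:=\nm{y-z}^2$, formula \eqref{chain} gives
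\begin{align*}
  g(t)-g(s)={}&2\int_{\left]s,t\right[\cap\cont(y)}\sca{y-z}{v}\de\mu\\
  &+\sum_{s<r\le t}\big(g(r)-g(r-)\big)+\sum_{s\le r<t}\big(g(r+)-g(r)\big).
\end{align*}
Let $\ell$ be a control and $\rho:=\varphi(\ell(t)-\ell(s))$. By Lemma \ref{L:right}, $d(z,\C(\sigma))\le\rho$ for all extended times $\sigma$ between $s$ and $t$. So the integrand is at most $\rho\nm v$, by \eqref{normal}. By \eqref{S2} and \eqref{oneproj}, the terms of the two sums are at most $2\rho\nm{y(r)-y(r-)}$ and $2\rho\nm{y(r+)-y(r)}$ respectively. Therefore
\[
  g(t)-g(s)\le4\varphi(\ell(t)-\ell(s))\,(W(t)-W(s)),
\]
and the normality condition holds with $\lambda=\ell+W$ and $h=\Phi(\eps/4)$.
\end{proof}

\section{Products of projections}

Here we estimate a product of projections independently of the number of its factors.

\begin{Def}
For $\A\in\Conv$ and $\HH$-valued maps $F,G$ defined at least on $\A$, we denote by $\delta_\A(F,G)$ the least $\delta\in[0,\infty]$ such that
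\[
  \nm{F(x)-G(z)}^2\le\nm{x-z}^2+\delta^2\qquad\forall x,z\in\A .
\]
\end{Def}

Note that $\delta_\A(F,F)=0$ if $F$ is nonexpansive. We write compositions as products.

\begin{Lem}\label{L:delta}
Let $\A,\B\in\Conv$.
\begin{itemize}
\item[(i)] $\delta_\A(F,K)\le\delta_\A(F,G)+\delta_\A(G,K)$.
\item[(ii)] If $F$ and $G$ map $\A$ into $\B$, then $\delta_\A(F'F,G'G)^2\le\delta_\A(F,G)^2+\delta_\B(F',G')^2$. In particular $\delta_\A(KF,KG)\le\delta_\A(F,G)$ for every nonexpansive $K:\HH\to\HH$.
\item[(iii)] $\delta_\A(\Proj_\B,\Id)\le e(\A,\B)$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) Take real numbers $a>\delta_\A(F,G)$ and $b>\delta_\A(G,K)$. Given $x,z\in\A$, set $q:=\nm{x-z}/(a+b)$. The point $w:=(bx+az)/(a+b)$ belongs to $\A$ by convexity, and $\nm{x-w}=aq$, $\nm{w-z}=bq$. Hence
\begin{align*}
  \nm{F(x)-K(z)}&\le\nm{F(x)-G(w)}+\nm{G(w)-K(z)}\\
  &\le(a+b)\sqrt{q^2+1}=\sqrt{\nm{x-z}^2+(a+b)^2}.
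\end{align*}
Statement (ii) follows by applying the definition twice, and (iii) follows from \eqref{oneproj}.
\end{proof}

\begin{Prop}\label{P:product}
Assume \eqref{dini}. Let $\K_0,\dots,\K_m\in\Conv$ and $l_0\le\dots\le l_m$ satisfy $e(\K_i,\K_j)\le\varphi(l_j-l_i)$ for $i\le j$. Put $F_j:=\Proj_{\K_j}$, $S:=F_m\cdots F_1F_0$, and $L:=l_m-l_0$. Then
\[
  \delta_{\K_0}(S,F_m)\le2\psi(L),\qquad\delta_{\K_0}(S,\Id)\le3\psi(L).
\]
\end{Prop}

\begin{proof}
The second inequality follows from the first by Lemma \ref{L:delta}(i),(iii), because $\varphi\le\psi$. We prove the first by induction on $m$. If $L=0$, in particular if $m=0$, all the sets contain $\K_0$, so that $S=F_m=\Id$ on $\K_0$.

Let $L>0$, and let $k$ be the largest index with $l_k\le l_0+L/2$. Then $k<m$, and both $l_k-l_0$ and $l_m-l_{k+1}$ are at most $L/2$. The inductive hypothesis applies to $S':=F_k\cdots F_0$ and $S'':=F_m\cdots F_{k+1}$ and gives
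\[
  \delta_{\K_0}(S',F_k)\le2\psi(L/2),\qquad\delta_{\K_{k+1}}(S'',F_m)\le2\psi(L/2).
\]
We have $S=S''F_{k+1}S'$, and the maps $F_{k+1}S'$ and $F_{k+1}F_k$ take values in $\K_{k+1}$. Hence Lemma \ref{L:delta}(ii) yields
\[
  \delta_{\K_0}(S,F_mF_{k+1}F_k)\le2\sqrt2\,\psi(L/2).
\]
The two inner projections can be removed one at a time by Lemma \ref{L:delta}(ii),(iii):
\begin{align*}
  \delta_{\K_0}(F_mF_{k+1}F_k,F_mF_{k+1})&\le\delta_{\K_0}(F_k,\Id)\le\varphi(L),\\
  \delta_{\K_0}(F_mF_{k+1},F_m)&\le\delta_{\K_0}(F_{k+1},\Id)\le\varphi(L).
\end{align*}
By Lemma \ref{L:delta}(i) and \eqref{psi}, $\delta_{\K_0}(S,F_m)\le2\sqrt2\,\psi(L/2)+2\varphi(L)=2\psi(L)$.
\end{proof}

\begin{Rem}
If $\HH$ is an $L^2$ space and $\K_j=\{x:x\ge u_j\}$, then $F_j(x)=\max\{x,u_j\}$, and the proposition gives $\nm{\max_ju_j-u_0}\le3\psi(L)$. It can thus be seen as an extension of Kolmogorov's chaining bound to arbitrary convex sets.
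\end{Rem}

\section{Sweeping processes with locally bounded $\Phi$-retraction}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Proposition \ref{P:unique} it is enough to construct a solution satisfying \eqref{modulus} and \eqref{rate} for a given control $\ell$. Fix $T>0$. For a subdivision $P=\{t_j\}$ of $[0,T]$ we use a variant of the catching-up algorithm which also visits the sets $\C(t_j+)$:
\[
  x_P(0):=\Pi_0(y_0),\qquad x_P(t):=\Pi_t\Pi_{t_{j-1}+}(x_P(t_{j-1}))\quad\text{for }t_{j-1}<t\le t_j .
\]
For any function $x$ we use the notation $x[s]:=x(s)$ and $x[s+]:=\Pi_{s+}(x(s))$.

\emph{Step 1: discrete inequalities.} Let $s\in P$, $s<t\le T$, and $\sigma\in\{s,s+\}$. The point $x_P(t)$ is obtained from $x_P[\sigma]\in\C(\sigma)$ by projecting along a finite increasing sequence of extended times which starts at $\sigma$ and ends with $r+$ and $t$, where $r$ is the last point of $P$ strictly before $t$. By Lemma \ref{L:right} and Proposition \ref{P:product},
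\begin{equation}\label{key1}
  \nm{x_P(t)-z}^2\le\nm{x_P[\sigma]-z}^2+9\psi(\ell(t)-\ell(\sigma))^2\qquad\forall z\in\C(\sigma).
\end{equation}
We can also stop the sequence at $r+$, where $\ell(r+)\le\ell(t-)$, and then apply the nonexpansive map $\Pi_t$ to both points. This gives
\begin{equation}\label{key2}
  \nm{x_P(t)-\Pi_t(z)}^2\le\nm{x_P[\sigma]-z}^2+9\psi(\ell(t-)-\ell(\sigma))^2\qquad\forall z\in\C(\sigma).
\end{equation}

\emph{Step 2: convergence.} Let $Q\supseteq P=\{t_j\}$ and $h_j:=\ell(t_j-)-\ell(t_{j-1}+)$. For $t_{j-1}<t\le t_j$ we apply \eqref{key2} to $x_Q$, with $\sigma=t_{j-1}+$ and $z=x_P[\sigma]$. Since $\Pi_t(z)=x_P(t)$ and $\Pi_\sigma$ is nonexpansive,
\[
  \nm{x_Q(t)-x_P(t)}^2\le\nm{x_Q(t_{j-1})-x_P(t_{j-1})}^2+9\psi(h_j)^2 .
\]
Iterating and using \eqref{psi}, we find
\begin{equation}\label{cauchy}
  \sup_{[0,T]}\nm{x_Q-x_P}^2\le9\sum_j\psi(h_j)^2\le36\,\ell(T)\,\theta(|P|_\ell)^2 .
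\end{equation}
By \eqref{goodP} the right-hand side can be made arbitrarily small. So the net $(x_P)$ is Cauchy and converges uniformly to a function $y$ on $[0,T]$. The limits for $T<T'$ agree on $[0,T]$, as one sees by using subdivisions of $[0,T']$ that contain $T$. We have thus defined $y$ on $\half$, and \eqref{S1} and \eqref{S3} are clear.

\emph{Step 3: the limit is a solution.} Any given $s$ belongs to all sufficiently fine subdivisions. Hence \eqref{key1} and \eqref{key2} hold with $y$ in place of $x_P$, for all $0\le s<t$ and $\sigma\in\{s,s+\}$.

Inequality \eqref{key1} with $\sigma=s$, together with \eqref{psi}, gives the normality condition with $\lambda=\ell$ and any $h>0$ such that $36\,\theta(h)^2\le\eps$. The choice $z=y(s)$ gives \eqref{modulus}, so $y$ is regulated by the Cauchy criterion. Now take $z=y[\sigma]$, first in \eqref{key1} with $\sigma=s+$ and then in \eqref{key2} with $\sigma=s$:
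\begin{align*}
  \nm{y(t)-\Pi_{s+}(y(s))}&\le3\psi(\ell(t)-\ell(s+)),\\
  \nm{y(t)-\Pi_t(y(s))}&\le3\psi(\ell(t-)-\ell(s)).
\end{align*}
Letting $t\searrow s$ in the first inequality and $s\nearrow t$ in the second, we get \eqref{S2}.

Finally, \eqref{key2} for $y$ with $\sigma=t_{j-1}$ and $z=y_P(t_{j-1})$ shows that for $t_{j-1}<t\le t_j$
\[
  \nm{y(t)-y_P(t)}^2\le\nm{y(t_{j-1})-y_P(t_{j-1})}^2+9\psi(\ell(t_j-)-\ell(t_{j-1}))^2,
\]
and \eqref{rate} follows by iteration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:stab}]
The function $\ell(t):=\ret_\Phi(\C_1,[0,t])+\ret_\Phi(\C_2,[0,t])$ is a control for both sets. Choose $P$ as in \eqref{goodP} with $\lambda=\ell$, and let $x_P^1,x_P^2$ be the approximations used in the previous proof. Passing to the limit in $Q$ in \eqref{cauchy}, we get $\nm{y_i-x^i_P}\le3\sqrt N\,\psi(L/N)$ on $[0,T]$.

For $t\le T$, the point $x_P^i(t)$ is obtained from $y_i(0)$ by at most $2N$ projections, taken at extended times that do not depend on $i$. The length of each step is at most $\varphi$ of the corresponding increment of $\ell$. By concavity the lengths add up to at most $2N\varphi(L/(2N))\le2N\varphi(L/N)$. Moreover $|d(x,\C_1(s))-d(x,\C_2(s))|\le\Delta$ for all $x$ and all $s\le T$, so \eqref{projlimit} gives $d_H(\C_1(s+),\C_2(s+))\le\Delta$ for $s<T$. Applying \eqref{twoproj} at each step we obtain
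\[
  \nm{x_P^1(t)-x_P^2(t)}^2\le\nm{y_1(0)-y_2(0)}^2+8\Delta N\varphi(L/N),
\]
and \eqref{stab} follows. By \eqref{psi}, $\sqrt N\,\psi(L/N)\le2\sqrt L\,\theta(L/N)\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:p}]
The modulus $\varphi(h)=h^{1/p}$ satisfies \eqref{dini}, and $3\psi(h)=c_ph^{1/p}$. Statement (i) follows from \eqref{modulus} with $\ell(t)=\ret_p(\C,[0,t])$, and (ii) from \eqref{modulus} and \eqref{rate} with $\ell(t)=M^pt$. For (iii), let $N\to\infty$ in \eqref{stab} if $\Delta=0$. Otherwise take $N=\lfloor L\Delta^{-p}\rfloor+1$. Then $\varphi(L/N)\le\Delta$, so the last two terms of \eqref{stab} add up to at most $(\sqrt8+2c_p)\sqrt N\Delta\le3c_p(\Delta+\sqrt L\,\Delta^{1-p/2})$.
\end{proof}

\begin{Rem}
The hypothesis can be localized in the spirit of \cite{Thi16}. Let $D_\rho$ be the closed ball of radius $\rho$ centered at $0$, and assume \eqref{dini}. Suppose that all the $y_P$ take values in $D_{\rho_0}$ and that, for some $\rho>\rho_0$, we only have $e(\C(s)\cap D_\rho,\C(t))\le\varphi(\ell(t)-\ell(s))$ for $s\le t$. Given $x\in\C(s)\cap D_\rho$, put $d:=d(x,\C(t))$ and $\kappa:=d/(d+\rho-\rho_0)$, and pick $w\in\C(t)\cap D_{\rho_0}$. The point $(1-\kappa)\Pi_t(x)+\kappa w$ lies in $\C(t)\cap D_\rho$, at distance at most $2\rho d/(\rho-\rho_0)$ from $x$. So Theorem \ref{T:main} applies to $\C\cap D_\rho$ with a multiple of $\varphi$. The catching-up approximations of $\C$ and of $\C\cap D_\rho$ coincide, hence they converge uniformly to the solution driven by $\C\cap D_\rho$.
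\end{Rem}

\section{Optimality of the assumptions}

\begin{proof}[Proof of Theorem \ref{T:sharp}(i)]
Let $\tilde\varphi$ agree with $\varphi$ at $0$ and at the points $2^{-n}$, $n\ge0$, be affine between consecutive ones, and be constant on $\left[1,\infty\right[$. It is concave, $\tilde\varphi\le\varphi$ everywhere, and $\varphi\le2\tilde\varphi$ on $[0,1]$. If $c_n\ge0$ is the drop of its slope at $2^{-n}$, then
\[
  \tilde\varphi(h)=\sum_{n=0}^\infty c_n\min\{h,2^{-n}\}.
\]
Since $\int_0^\infty\min\{h,a\}h^{-3/2}\de h=4\sqrt a$, the failure of \eqref{dini} implies $\sum_nc_n2^{-n/2}=\infty$.

We identify $L^2(\ar)$ with a closed subspace of $\HH$. The function $g(x):=\max\{1-|x|,0\}$ satisfies $\nm g\le1$ and $\nm{g(\cdot-h)-g}\le2\min\{h,1\}$ for $h\ge0$. By scaling, $g_n(x):=2^{-n/2}g(2^nx)$ satisfies $\nm{g_n}\le2^{-n}$ and $\nm{g_n(\cdot-h)-g_n}\le2\min\{h,2^{-n}\}$. Therefore
\[
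  f:=\frac12\sum_{n=0}^\infty c_ng_n\in L^2(\ar),\qquad\nm{f(\cdot-h)-f}\le\tilde\varphi(h)\le\varphi(h).
\]
The function $f$ is even and nonincreasing in $|x|$, and $f(x)\to\infty$ as $x\to0$ by monotone convergence.

Let $\K$ be the cone of nonnegative functions in $L^2(\ar)$, and let $u(t):=f(\cdot-t)$. Then $\C=u+\K$ has the control $\ell(t)=t$, and $\Pi_t(w)=\max\{w,u(t)\}$ for $w\in L^2(\ar)$. Hence $y_P(T)\ge\max_jf(\cdot-t_j)$. If $\tau=\max_j(t_j-t_{j-1})$, this maximum is at least $f(\tau)$ on $[0,T]$. So $\nm{y_P(T)}\ge\sqrt Tf(\tau)\to\infty$ as $\tau\to0$, and by Proposition \ref{P:unique} there is no solution.
\end{proof}

The planar example uses the lacunary sums that classically show the failure of Young integration at the exponent $1/2$ (cf.\ \cite{You36}).

\begin{proof}[Proof of Theorem \ref{T:sharp}(ii)]
For $r\in[0,1]$ and $n\in\en$, let $q(r):=1-|2r-1|$ and
\[
  a_n(r):=\sum_{k=1}^{2^n}2^{-k/2}\sin(2^k\pi q(r)),\qquad
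  b_n(r):=\sum_{k=1}^{2^n}2^{-k/2}\big(\cos(2^k\pi q(r))-1\big).
\]
These Lipschitz functions vanish at $0$ and $1$. Their increments over an interval of length $h$ are at most $\sum_{k\ge1}2^{-k/2}\min\{2,2^{k+1}\pi h\}\le c\sqrt h$, with $c$ an absolute constant. Put $X_n(r):=\int_0^rb_na_n'$. By orthogonality $X_n(1/2)=2^n\pi/2$, and by symmetry $X_n(1)=0$. In particular $M_n:=\max|X_n|\ge2^n$.

For $t\in I_n:=[1-2^{1-n},1-2^{-n}]$ let $r:=2^n(t-1)+2\in[0,1]$ and
\[
  \alpha(t):=\frac{a_n(r)}{\sqrt{M_n}},\qquad\beta(t):=\frac{b_n(r)}{\sqrt{M_n}},\qquad\xi(t):=\frac{X_n(r)}{M_n},
\]
and let $\alpha=\beta=0$ on $\left[1,\infty\right[$. On each $I_n$ the functions $\alpha,\beta$ are $1/2$-H\"older with constant $c$ and vanish at the endpoints. Hence they are bounded and $1/2$-H\"older on $\half$. On $\left[0,1\right[$ the three functions are locally Lipschitz, $|\xi|\le1$, and $\xi'=\beta\alpha'$ a.e.

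Set $w:=(\cos\alpha,\sin\alpha)$, $\nu:=(-\sin\alpha,\cos\alpha)$, and
\[
  \C(t):=\{\zeta w(t)+\beta(t)\nu(t):|\zeta|\le1\}.
\]
This segment is $1/2$-H\"older for $d_H$. On $\left[0,1\right[$ the curve $x:=\xi w+\beta\nu$ satisfies $x(0)=0$, $x(t)\in\C(t)$, and
\[
  x'=(\xi'-\beta\alpha')w+(\xi\alpha'+\beta')\nu=(\xi\alpha'+\beta')\nu\in-N_{\C}(x)\qquad\text{a.e.}
\]
For $T<1$ we apply Theorem \ref{T:BV} and Proposition \ref{P:unique} to $\C$ and $x$, both kept constant after time $T$, and find that $y_P\to x$ on $[0,T]$. By Proposition \ref{P:unique} again, a solution with data $(\C,0)$ must agree with $x$ on $\left[0,1\right[$. But $x$ vanishes at the endpoints of every $I_n$, while $\max_{I_n}\nm x\ge\max_{I_n}|\xi|=1$. Thus $x(1-)$ does not exist, and there is no solution.
\end{proof}

We close by showing that convexity is essential for $p>1$, in contrast with the case $p=1$ treated in \cite{Rec25}. Here $N_\K$ denotes the proximal normal cone. A closed set $\K$ is $1$-prox-regular if $\sca{\nu}{z-x}\le\frac12\nm\nu\nm{z-x}^2$ for all $x,z\in\K$ and $\nu\in N_\K(x)$.

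\begin{Prop}
The set $\K:=\{(x,w)\in\ar^2:|w|\le x^2/2\}$ is $1$-prox-regular. For every $p>1$ there are $T>0$ and a $1/p$-H\"older function $u:[0,T]\to\ar$ such that, for $\C(t)=\K+(0,u(t))$ and $y_0=0$, problem \eqref{classical} has two distinct solutions which are continuous on $[0,T]$, locally Lipschitz on $\left]0,T\right]$, and satisfy the inclusion a.e.
\end{Prop}

\begin{proof}
The normal cone at $(x_0,\pm x_0^2/2)$ is generated by $(-x_0,\pm1)$, both signs being allowed at the origin. For $(x,w)\in\K$ we have $-x_0(x-x_0)\pm w-x_0^2/2\le(x-x_0)^2/2$, which proves prox-regularity.

Let $G(x):=\log x+x^2/2$ and, for $k\in\en$,
\[
  a_k:=\frac1{(k+1)^2}+G\Big(\frac1k\Big)-G\Big(\frac1{k+1}\Big).
\]
The sequence $(a_k)$ decreases and $ka_k\to1$. Put $s_k:=\sum_{i\ge k}a_i^p$ and $T:=s_1$. Let $u(0):=0$ and $u(s_k):=\sum_{i\ge k}(-1)^ia_i$, and let $u$ be affine on each $J_k:=[s_{k+1},s_k]$. On $J_k$ it is $1/p$-H\"older with constant $1$. If $t\in J_k$ and $s\le s_{k+2}$, then $t-s\ge a_{k+1}^p$ and $|u(t)-u(s)|\le2a_k$. As $a_k/a_{k+1}$ is bounded, $u$ is $1/p$-H\"older on $[0,T]$.

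One solution is $(0,u(t))$. A second one passes through the points
\[
  y(s_k)=\Big(\frac1k,\ u(s_k)-\frac{(-1)^k}{2k^2}\Big)
\]
and is defined on $J_k$ as follows. It rests at $y(s_{k+1})$ until $u$ has moved by $(k+1)^{-2}$, which is when the opposite branch of $\partial\C(t)$ reaches it. From then on $y=(x,u-(-1)^kx^2/2)$, where $x$ starts from $1/(k+1)$ and $(G(x))'=|u'|$. By the choice of $a_k$ we have $x(s_k)=1/k$. In this second phase $u'=(-1)^k(x+1/x)x'$ and $x'>0$, so
\[
  -y'=\frac{x'}{x}\big(-x,-(-1)^k\big)\in N_{\C}(y).
\]
Finally $y(t)\to0$ as $t\searrow0$, and the first coordinate of $y(t)$ is positive for $t>0$.
\end{proof}

\end{document}
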